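\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{Score-Driven and Bayesian Filtering\\ of an Arbitrary Gaussian Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A score-driven update approximates one Bayesian update when the predictive law is Gaussian. We prove that a score-driven recursion approximates the entire Bayesian filter. Let the time-varying parameter be any Gaussian process whose Kalman prediction variances under unit noise, $v_t$, are bounded. If the score is evaluated near a pilot estimate, then the cumulative squared Wasserstein error of the predictive laws, the Kullback--Leibler error of the path posterior, and the cumulative excess log loss are at most $C\sum_t v_t^2$. The constant does not depend on the state dimension, the dynamics, or the sample size, and no stationarity or contraction is assumed. In smooth location and log-scale families, no observation-driven model with the same conditional density has an excess log loss of smaller order. The parameter-driven model is absolutely continuous with respect to such a model if $\sum_t v_t^2<\infty$, and singular to all of them otherwise. For Poisson, Bernoulli, and Gaussian variance models with bounded prior second moments, the upper bound holds up to a subpolynomial factor.
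\end{abstract}

{\small\noindent\textit{Keywords:} Score-driven models; Bayesian filtering; Tweedie's formula; Gaussian processes; parameter-driven models.

\noindent\textit{2020 Mathematics Subject Classification:} Primary 62M20; Secondary 62M10, 60G35.

\noindent\textit{JEL Classification:} C11, C22, C32}

\section{Introduction}

\citet{Cox} divided time series models with a varying parameter into two classes. In a parameter-driven model the parameter is a latent process, and forecasting requires a Bayesian filter that is rarely available in closed form. In an observation-driven model the parameter is a function of past data. The score-driven models of \citet{CKL} and \citet{Harvey} belong to the second class, yet \citet{KLS} find in simulations that they forecast about as well as the Bayesian filter when the data come from the first. This raises the question of how much is lost by replacing the Bayesian filter with a score recursion, and on which features of the latent process the loss depends.

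We start from \citet{HT}, who use Tweedie's formula to answer this question for one period. If the predictive law is Gaussian, the score-driven and Bayesian updates differ by a term of second order in the predictive variance. Their recursive bound assumes a contraction, takes the variances as given, and has as its target a recursion that resets the predictive law to a Gaussian at every date. The distance to the true filter is studied only numerically.

In this paper, we bound the distance to the true filter for an arbitrary Gaussian latent process. The process can be explosive or have long memory, and it can be generated by a state vector of any dimension with time-varying coefficients. Apart from a tail term that is absent in location and log-scale models, it enters the bound through one number,
$$
\V_T=\sum_{t=1}^T v_t^2,
$$
where $v_t$ is the prediction variance that the Kalman filter would have if the parameter were observed with standard normal noise. The estimation error of the Bayesian filter is itself at least of order $\sum_t v_t$, so a loss of order $\V_T$ is of second order.

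There are four main results. First, the one-step errors of a score recursion add in squares and are never amplified by the dynamics (Theorem~\ref{thm:local}). This inequality has explicit constants and requires only integrability. Second, a feasible recursion is within $C\V_T$ of the exact filter, whether we compare predictive laws, posteriors of the whole path, or log loss (Theorem~\ref{thm:main}). It is the usual score-driven recursion with a guard on the point at which the score is evaluated. Some guard is necessary (Proposition~\ref{prop:fail}). Third, in location and log-scale families, every observation-driven model with the same conditional density has an excess log loss of at least $c\V_T$ (Theorem~\ref{thm:lower}). The score recursion therefore has the optimal order for each latent process separately. Fourth, $\V_T$ decides whether Cox's two classes can be told apart (Corollary~\ref{cor:dichotomy}). When the parameter is a fractional Brownian motion on a fine grid, the two classes merge in total variation if and only if the Hurst index exceeds one half.

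Kalman recursions driven by a score go back to \citet{Masreliez} and \citet{Fahrmeir}. \citet{NF} and \citet{BLL} establish optimality among recursive filters under in-fill asymptotics, and \citet{LP} show for scalar filters that such local results need not describe long-run risk. \citet{Goggin} proved asymptotic optimality against the Bayesian filter, and the closest quantitative result that we know is due to \citet{BG}. For a scalar first-order autoregression with additive noise, they bound the relative excess mean squared error of a score recursion by $O(v^{1/2})$ in our notation, under a dissipativity condition that excludes bounded scores. They allow non-Gaussian state shocks, which we do not. For Gaussian shocks, Corollary~\ref{cor:mse} gives $O(v)$ for all dynamics, in all dimensions, and with Student-$t$ scores. \citet{DG} obtain time-uniform perturbation bounds for filters from forgetting properties, with constants that depend on the dynamics, and \citet{LCC} study online Gaussian approximation for a static parameter.

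Several of our tools are classical. The quadratic identity behind Theorem~\ref{thm:local} is that of recursive least squares; see \citet{LW}. We convert errors in the score into distances between laws with the arguments of \citet{Gross} and \citet{OV}, as \citet{HCKB} do for static posteriors. Linearizing a Kalman filter at an auxiliary stable estimate is the idea of the exogenous Kalman filter of \citet{JF}, and our pilot uses the gain margin of the Kalman filter studied by \citet{SA}. What is new is the observation that the relative Fisher information of the exact path posterior obeys the least-squares identity, together with the resulting upper and lower bounds.

Section~\ref{sec:model} defines the model and the recursion. Section~\ref{sec:tweedie} extends Tweedie's formula to the path, Section~\ref{sec:global} proves the global approximation, and Section~\ref{sec:lower} gives the lower bound. Examples follow in Section~\ref{sec:examples}, and conclusions in Section~\ref{sec:conclusion}. All proofs are in the appendix.

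\section{Score-Driven Filtering of a Gaussian Process}\label{sec:model}

Let $(\theta_t)$ be a Gaussian process in $\R^k$. Given the process, the observations are independent and $y_t$ has density $p_t(y|\theta_t)$. We assume throughout that $p_t(y|x)$ is positive and continuously differentiable in $x\in\R^k$. The score $s_t(x)=\nabla_x\log p_t(y_t|x)$ has mean zero and finite covariance $\I_t(x)$ under $p_t(\cdot|x)$, and $\E_x$ denotes expectation under this density. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\F_t=\sigma(y_1,\ldots,y_t)$.

The Bayesian filter gives the posterior $\Pi_t$ of the path $(\theta_1,\ldots,\theta_T)$ given $\F_t$. It also gives the predictive law $\pi_t$ of $\theta_t$ given $\F_{t-1}$, with mean $a_t^B$, and the predictive density $f_t$ of $y_t$. The law of $(y_1,\ldots,y_T)$ is $\PP_T$.

To define the score-driven filter, choose $\F_{t-1}$-measurable evaluation points $c_t$ such that $w_t=\I_t(c_t)$ is positive definite. Let $\widehat\Pi_t$ be the Gaussian law whose density with respect to the prior is proportional to
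$$
\prod_{i\leq t}\exp\bigl\{s_i(c_i)'(\theta_i-c_i)-\tfrac12(\theta_i-c_i)'w_i(\theta_i-c_i)\bigr\},
$$
and let $a_t$ and $P_t$ be the mean and covariance of $\theta_t$ under $\widehat\Pi_{t-1}$. Suppose, for example, that $\theta_t=M_t\alpha_t$ and $\alpha_{t+1}=\omega_t+B_t\alpha_t+\eta_t$, with independent $\eta_t\sim\N(0,Q_t)$. Then $a_t=M_t\widehat\alpha_t$ and $P_t=M_t\Sigma_tM_t'$, where
\begin{equation}\label{eq:recursion}
\begin{aligned}
\widehat\alpha_{t+1}&=\omega_t+B_t\bigl[\widehat\alpha_t+\Sigma_{t|t}M_t'\{s_t(c_t)+w_t(c_t-a_t)\}\bigr],\\
\Sigma_{t|t}&=\Sigma_t-\Sigma_tM_t'(P_t+w_t^{-1})^{-1}M_t\Sigma_t,\qquad
\Sigma_{t+1}=B_t\Sigma_{t|t}B_t'+Q_t.
\end{aligned}
\end{equation}
With $c_t=a_t$, this is the explicit score-driven recursion with a Riccati gain. The gain is deterministic in location and log-scale models, where the information is constant.

Our bounds are stated in terms of
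$$
\Omega_t=\operatorname{var}(\theta_t\,|\,\theta_i+G_i,\ i<t),\qquad v_t=\tr\Omega_t,
$$
where the $G_i$ are independent $\N(0,I_k)$ vectors, independent of the process. These quantities are deterministic and do not involve the observation density.

\section{Tweedie's Formula for the Path}\label{sec:tweedie}

The filter replaces the score function by a linear function. The error at $x$ is
$$
\rho_t(x,c)=s_t(x)-s_t(c)+\I_t(c)(x-c).
$$
Write $\rho_t=\rho_t(\theta_t,c_t)$, and let $\bar\rho_t$ be its expectation given $\F_{t-1}$ and the latent path. For a smooth density, $\rho_t$ is of first order in $\theta_t-c_t$ and $\bar\rho_t$ is of second order. Let $W_t$ denote the quadratic Wasserstein distance between $\pi_t$ and $\N(a_t,P_t)$.

\begin{lemma}\label{lem:tweedie}
Suppose that $\E|\rho_i|<\infty$ for $i<t$. Let $R_t=\sum_{i<t}C_{ti}\rho_i$, where $C_{ti}$ is the covariance of $\theta_t$ and $\theta_i$ under $\widehat\Pi_{t-1}$. Then
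$$
a_t^B-a_t=\E(R_t|\F_{t-1}),\qquad |a_t^B-a_t|^2\leq W_t^2\leq\E(|R_t|^2|\F_{t-1}).
$$
\end{lemma}

As in Tweedie's formula, the correction is a covariance times the posterior average of a score. Here the Gaussian law is that of the whole path, so the true predictive law need not be Gaussian. The next result shows how the errors $\rho_i$ accumulate.

\begin{theorem}[Local errors add in squares]\label{thm:local}
For every Gaussian process and all evaluation points with $\E|\rho_t|<\infty$,
\begin{equation}\label{eq:local}
2\E\KL(\Pi_T\|\widehat\Pi_T)+\frac12\sum_{t=1}^T\E\frac{W_t^2}{\|P_t+w_t^{-1}\|}
\leq\sum_{t=1}^T\E\bigl(2\bar\rho_t'w_t^{-1}\bar\rho_t+\rho_t'P_t\rho_t\bigr).
\end{equation}
\end{theorem}

If $\theta_t-c_t$ is of order $v_t^{1/2}$, both terms on the right are of order $v_t^2$. Thus, a recursion that tracks the parameter at the right rate is automatically close to the Bayesian filter. It remains to find evaluation points that do so.

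\section{Global Approximation of the Bayesian Filter}\label{sec:global}

\subsection{The need for a guard}

The usual choice $c_t=a_t$ can fail even when all the $v_t$ are small.

\begin{proposition}\label{prop:fail}
Let $y_t=\theta_t+\varepsilon_t$ be scalar, with i.i.d.\ errors that have a bounded score. Let $\theta_{t+1}=\beta\theta_t+\eta_t$, where $\beta>1$ and $\theta_1,\eta_1,\eta_2,\ldots$ are i.i.d.\ $\N(0,\sigma^2)$ with $\sigma>0$. Then $\sup_tv_t\to0$ as $(\beta,\sigma)\to(1,0)$. However, if $c_t=a_t$, then $\inf_t\beta^{-2t}\E(\theta_t-a_t)^2>0$.
\end{proposition}

We therefore keep $c_t$ close to a pilot estimate, which is inefficient but does not lose track of the parameter.

\subsection{The pilot}

Let $\varphi(u)=\min(|u|,|u|^2)$. The following assumption combines smoothness of the density with the existence of a function $\psi_t(y,b)$ that points, on average, from $b$ toward the true parameter.

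\begin{assumption}\label{ass}
There are a constant $L\geq2$, a nonempty closed convex set $D\subseteq\R^k$, a function $\chi\geq0$ that vanishes on $D$, and $\R^k$-valued functions $\psi_t(y,b)$ and $\tilde\theta_t(y)$ such that the following hold for all $t$, $c\in D$, and $b\in\R^k$. We write $g=\E_x\psi_t(y,b)$ and $K(x,c)=\KL\{p_t(\cdot|x)\|p_t(\cdot|c)\}$.
\begin{enumerate}
\item[(i)] $L^{-1}I\preceq\I_t(c)\preceq LI$, and for $|x-c|\leq1/L$,
$$
\E_c\Bigl\{\frac{p_t(y|x)}{p_t(y|c)}-1-s_t(c)'(x-c)\Bigr\}^2\leq L^2|x-c|^4.
$$
\item[(ii)] For $x\in D$, $|\E_x\rho_t(x,c)|\leq L\varphi(x-c)$, and both $\E_x|\rho_t(x,c)|^2$ and $K(x,c)$ are at most $L|x-c|^2$.
\item[(iii)] For $x\in D$, $g'(x-b)\geq|x-b|^2/L$, $|g-(x-b)|\leq L\varphi(x-b)$, and $\E_x|\psi_t(y,b)-g|^4\leq L$.
\item[(iv)] For $x\notin D$, each of $|x-c|^2$, $\E_x|\rho_t(x,c)|^2$, $K(x,c)$, $|g-(x-b)|^2$, and $\E_x|\psi_t(y,b)-g|^4$ is at most $\chi(x)$.
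\item[(v)] $v_t\leq L$, $\E|\tilde\theta_t(y_t)-\theta_t|^2\leq L$, and $\bar\chi_t:=\E\chi(\theta_t)\leq1$.
\end{enumerate}
\end{assumption}

In a location model we take $D=\R^k$, $\tilde\theta_t(y)=y-\E\varepsilon_t$, and $\psi_t(y,b)=\tilde\theta_t(y)-b$. Condition (iv) is then void, $\bar\chi_t=0$, and the only restriction on the latent process is $v_t\leq L$. A bounded set $D$ is used when the information is unbounded or can vanish, as for counts. Section~\ref{sec:examples} verifies the assumption.

The pilot $b_t$ is the Kalman prediction of $\theta_t$ that treats $b_i+\zeta_i$, $i<t$, as observations of $\theta_i$ with $\N(0,I_k)$ noise, where
\begin{equation}\label{eq:pilot}
\zeta_t=\begin{cases}2L\,\psi_t(y_t,b_t)&\text{if }v_t\leq1/(300L^4),\\ \tilde\theta_t(y_t)-b_t&\text{otherwise.}\end{cases}
\end{equation}
The factor $2L$ keeps the response to a large error strong enough, while the mean of $\psi_t$ is linear to first order in a small error.

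\begin{proposition}\label{prop:pilot}
Under Assumption~\ref{ass}, there is an absolute constant $q_0$ such that
$$
\sum_{t=1}^T\E\varphi(\theta_t-b_t)^2\leq L^{q_0}\sum_{t=1}^T(v_t^2+\bar\chi_t).
$$
\end{proposition}

If $g=x-b$, as in a location model, the proposition and the results below also hold with $\zeta_t=\psi_t(y_t,b_t)$ at every date. The pilot is then an ordinary Kalman filter.

\subsection{The guarded score-driven filter}

Fix $\delta\geq0$, and let $\bar a_t$ and $\bar b_t$ be the projections of $a_t$ and $b_t$ on $D$. The guarded filter evaluates the score at
$$
c_t=\text{the point of }\{c\in D:|c-\bar b_t|\leq\delta\}\text{ that is closest to }a_t.
$$
In a state-space model it amounts to running two Kalman recursions. The associated observation-driven model gives $y_t$ the conditional density $p_t(\cdot|\bar a_t)$, and we denote its law by $\QQ_T^S$. By the chain rule, $\KL(\PP_T\|\QQ_T^S)$ is the expected cumulative log loss of this model in excess of that of the Bayesian filter.

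\begin{theorem}[Global approximation]\label{thm:main}
There is an absolute constant $q$ such that, under Assumption~\ref{ass}, for $0\leq\delta\leq L^{-q}$ and every $T$,
\begin{equation}\label{eq:main}
\sum_{t=1}^T\E W_t^2+\E\KL(\Pi_T\|\widehat\Pi_T)+\KL(\PP_T\|\QQ_T^S)\leq L^q\sum_{t=1}^T(v_t^2+\bar\chi_t).
\end{equation}
If $D=\R^k$ and $\delta>0$, the expected number of dates with $c_t\neq a_t$ is at most $L^q\delta^{-4}\V_T$.
\end{theorem}

The first term shows that the Gaussian predictive law, which is a hypothesis in the one-step theory, is accurate on average over dates. The second term covers smoothing and multi-step prediction, because it concerns the whole path. The last statement shows that the guard is rarely active when the $v_t$ are small.

For a random walk with predictive variance of order $\varepsilon$, \citet{HT} bound the root mean squared distance to the Gaussian-reset recursion by $O(\varepsilon)$ under their contraction and moment conditions. Theorem~\ref{thm:main} gives the same order, in time average, for the distance to the true filter.

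\begin{corollary}\label{cor:mse}
Under the conditions of Theorem~\ref{thm:main} with $D=\R^k$,
$$
\sum_{t=1}^T\E|\theta_t-a_t|^2\leq\Bigl(1+L^{q+1}\frac{\sum_{t\leq T}v_t^2}{\sum_{t\leq T}v_t}\Bigr)\sum_{t=1}^T\E|\theta_t-a_t^B|^2.
$$
\end{corollary}

\section{The Distance between the Two Model Classes}\label{sec:lower}

We now ask whether another recursion can do better. Let $y_t=\theta_t+\varepsilon_t$, where the errors are i.i.d.\ with density $p$. By an observation-driven model we mean any law $\QQ$ under which $y_t$ has conditional density $p(\cdot-d_t)$ for some $\F_{t-1}$-measurable $d_t$. There is no restriction on the form or the memory of $d_t$. Let $\HH(\PP,\QQ)=1-\int(d\PP\,d\QQ)^{1/2}$ be the squared Hellinger distance.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $p$ is positive and continuously differentiable with finite Fisher information, and that $v_t\leq L$. There is a $c>0$, depending only on $p$ and $L$, such that for every Gaussian process, every observation-driven model, and every $\eta\in(0,1/2)$,
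\begin{gather*}
\KL(\PP_T\|\QQ_T)\geq c\V_T,\qquad \HH(\PP_T,\QQ_T)\geq c\min(1,\V_T),\\
1-\HH(\PP_T,\QQ_T)\leq\exp(-c\eta^2\V_T)+(2\eta)^{1/2}.
\end{gather*}
\end{theorem}

The reason is that $f_t$ is a mixture of translates of $p$, which no single translate can match. The bound does not apply to models that use a different conditional density. Combining it with Theorem~\ref{thm:main} gives a dichotomy in the style of \citet{Kakutani}.

\begin{corollary}\label{cor:dichotomy}
Suppose that the conditions of Theorem~\ref{thm:lower} hold and that Assumption~\ref{ass} holds with $D=\R^k$.
\begin{enumerate}
\item[(a)] $c\V_T\leq\inf_{\QQ}\KL(\PP_T\|\QQ_T)\leq\KL(\PP_T\|\QQ_T^S)\leq L^q\V_T$.
\item[(b)] For an infinite sample, $\PP$ is absolutely continuous with respect to $\QQ^S$ if $\sum_tv_t^2<\infty$. Otherwise, $\PP$ is singular to every observation-driven model.
\item[(c)] Let the process depend on $T$, with $p$ and $L$ fixed. The total variation distance from $\PP_T$ to the class of observation-driven models tends to zero if and only if $\V_T\to0$. It tends to one if and only if $\V_T\to\infty$.
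\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Location and log-scale models}

\begin{proposition}\label{prop:location}
Let $y_t=\theta_t+\varepsilon_t$, where the errors are i.i.d.\ with a finite fourth moment and density $p$. Suppose that $\log p$ has bounded continuous derivatives of orders one to three. Then Assumption~\ref{ass} holds with $D=\R^k$ for every Gaussian process with $\sup_tv_t\leq\bar v$, and $L$ depends only on $p$ and $\bar v$.
\end{proposition}

This covers logistic errors and multivariate Student-$t_\nu$ errors with $\nu>4$. It also covers the Student-$t$ stochastic volatility model $y_t=e^{\theta_t/2}\varepsilon_t$ for every $\nu>0$. In that model, $\log y_t^2$ is sufficient and follows a location model whose log density is $z/2-\tfrac12(\nu+1)\log(1+e^z/\nu)$, up to a constant. Recursion (\ref{eq:recursion}) is then of the Beta-$t$-EGARCH form of \citet{Harvey}, and the pilot can be the linear filter of \citet{HRS}. All of Corollary~\ref{cor:dichotomy} applies to these models.

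\subsection{Counts, binary data, and Gaussian variance}

\begin{proposition}\label{prop:glm}
Let $k=1$ and $\E\theta_t^2\leq\sigma^2$, and put $h=(\V_T/T)^{1/2}>0$. Consider the Poisson model with log intensity $\theta_t$, the Bernoulli model with log odds $\theta_t$, the Gaussian model with log variance $\theta_t$, or the Student-$t_\nu$ location model with any $\nu>0$. Then $D$ and $L$ can be chosen so that Assumption~\ref{ass} holds and the right side of (\ref{eq:main}) is at most
$$
Th^2\exp\bigl\{C\sqrt{\log(2+1/h)}\bigr\},
$$
where $C$ depends only on the observation density and $\sigma$.
\end{proposition}

Thus, the error per observation is at most $h^{2-o(1)}$ as $h\to0$ in each of the scalar models in the numerical study of \citet{HT}. The result includes Poisson and logistic regressions with any number of drifting coefficients and any fixed design for which $\E\theta_t^2$ is bounded.

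\subsection{Stationary and fractional parameters}

If $\theta_t$ is scalar and stationary with spectral density $S$, the Kolmogorov--Szeg\H{o} formula gives
$$
v_t\downarrow v_\infty=\exp\Bigl\{\frac1{2\pi}\int_{-\pi}^{\pi}\log\{1+2\pi S(\lambda)\}d\lambda\Bigr\}-1.
$$
In the models of Proposition~\ref{prop:location}, the smallest long-run excess log loss per observation is therefore of exact order $v_\infty^2$, with short or long memory. For a random walk with a small innovation variance $Q$, the limit solves $v_\infty^2=Q(1+v_\infty)$, so the loss is of order $Q$.

\begin{proposition}\label{prop:fbm}
Let $\theta_t=B_H(t/T)$, where $B_H$ is a fractional Brownian motion with Hurst index $H\in(0,1)$. Then $v_t\leq1$ and $\V_T\asymp T^{(1-2H)/(1+2H)}$.
\end{proposition}

Apply this to the Student-$t$ volatility model. If $H>1/2$, no test can asymptotically distinguish it from its score-driven counterpart. If $H=1/2$, the best total excess log loss stays bounded but does not vanish. If $H<1/2$, as under rough volatility, the model is asymptotically singular to every observation-driven model with the same conditional density.

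\section{Conclusion}\label{sec:conclusion}

The second-order agreement between score-driven and Bayesian updating extends from one period to the whole filter. With a guard on the evaluation point, the total error is at most a constant times the sum of squared Kalman prediction variances, whatever the dimension and dynamics of the Gaussian state. In location and log-scale models, this sum is also the exact order of the relative entropy between the parameter-driven model and the closest observation-driven model with the same conditional density.

The results assume a correctly specified model with known static parameters and a Gaussian latent process. The bounds are on sums over dates, and we have not optimized the constants. We do not know whether the subpolynomial factor in Proposition~\ref{prop:glm} can be removed.

{\small
\begin{thebibliography}{99}
\bibitem[Ambrosio et al.(2008)]{AGS} Ambrosio, L., Gigli, N., and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
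\bibitem[Banerjee and Gurvich(2025)]{BG} Banerjee, I. and Gurvich, I. (2025). Goggin's corrected Kalman filter: Guarantees and filtering regimes. arXiv:2502.14053.
\bibitem[Beutner et al.(2023)]{BLL} Beutner, E.~A., Lin, Y., and Lucas, A. (2023). Consistency, distributional convergence, and optimality of score-driven filters. Tinbergen Institute Discussion Paper 23-051/III.
\bibitem[Burkholder(1988)]{Burkholder} Burkholder, D.~L. (1988). Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque}, 157--158:75--94.
\bibitem[Cox(1981)]{Cox} Cox, D.~R. (1981). Statistical analysis of time series: Some recent developments. \emph{Scand. J. Statist.}, 8:93--115.
\bibitem[Creal et al.(2013)]{CKL} Creal, D., Koopman, S.~J., and Lucas, A. (2013). Generalized autoregressive score models with applications. \emph{J. Appl. Econometrics}, 28:777--795.
\bibitem[Del Moral and Gerber(2026)]{DG} Del Moral, P. and Gerber, M. (2026). A perturbation theory for Feynman--Kac models and their particle interpretations. arXiv:2610.21587.
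\bibitem[Fahrmeir(1992)]{Fahrmeir} Fahrmeir, L. (1992). Posterior mode estimation by extended Kalman filtering for multivariate dynamic generalized linear models. \emph{J. Amer. Statist. Assoc.}, 87:501--509.
\bibitem[Goggin(1992)]{Goggin} Goggin, E.~M. (1992). Convergence of filters with applications to the Kalman--Bucy case. \emph{IEEE Trans. Inform. Theory}, 38:1091--1100.
\bibitem[Gross(1975)]{Gross} Gross, L. (1975). Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97:1061--1083.
\bibitem[Hansen and Tong(2026)]{HT} Hansen, P.~R. and Tong, C. (2026). Tweedie's formula and score-driven updating. arXiv:2605.15902.
\bibitem[Harvey(2013)]{Harvey} Harvey, A.~C. (2013). \emph{Dynamic Models for Volatility and Heavy Tails}. Cambridge University Press.
\bibitem[Harvey et al.(1994)]{HRS} Harvey, A.~C., Ruiz, E., and Shephard, N. (1994). Multivariate stochastic variance models. \emph{Rev. Econom. Stud.}, 61:247--264.
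\bibitem[Huggins et al.(2018)]{HCKB} Huggins, J.~H., Campbell, T., Kasprzak, M., and Broderick, T. (2018). Practical bounds on the error of Bayesian posterior approximations: A nonasymptotic approach. arXiv:1809.09505.
\bibitem[Johansen and Fossen(2017)]{JF} Johansen, T.~A. and Fossen, T.~I. (2017). The eXogenous Kalman filter (XKF). \emph{Internat. J. Control}, 90:161--167.
\bibitem[Kakutani(1948)]{Kakutani} Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.}, 49:214--224.
\bibitem[Koopman et al.(2016)]{KLS} Koopman, S.~J., Lucas, A., and Scharth, M. (2016). Predicting time-varying parameters with parameter-driven and observation-driven models. \emph{Rev. Econom. Statist.}, 98:97--110.
\bibitem[Lai and Wei(1982)]{LW} Lai, T.~L. and Wei, C.~Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.}, 10:154--166.
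\bibitem[Lee et al.(2025)]{LCC} Lee, J., Choi, J., and Chae, M. (2025). Online Bernstein--von Mises theorem. arXiv:2504.05661.
\bibitem[Livieri and Palmari(2026)]{LP} Livieri, G. and Palmari, G. (2026). Proper-score observation-driven filters: Local precision and stationary tracking risk. arXiv:2608.02828.
\bibitem[Mandelbrot and Van Ness(1968)]{MVN} Mandelbrot, B.~B. and Van Ness, J.~W. (1968). Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.}, 10:422--437.
\bibitem[Masreliez(1975)]{Masreliez} Masreliez, C.~J. (1975). Approximate non-Gaussian filtering with linear state and observation relations. \emph{IEEE Trans. Automat. Control}, 20:107--110.
\bibitem[Nelson and Foster(1994)]{NF} Nelson, D.~B. and Foster, D.~P. (1994). Asymptotic filtering theory for univariate ARCH models. \emph{Econometrica}, 62:1--41.
\bibitem[Otto and Villani(2000)]{OV} Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400.
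\bibitem[Safonov and Athans(1978)]{SA} Safonov, M.~G. and Athans, M. (1978). Robustness and computational aspects of nonlinear stochastic estimators and regulators. \emph{IEEE Trans. Automat. Control}, 23:717--725.
\end{thebibliography}}

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}\large\bfseries Appendix\end{center}

\noindent Appendix A treats the identities of Section~\ref{sec:tweedie}, Appendix B the upper bounds, Appendix C the lower bounds, and Appendix D the examples.

\section{Proofs for the path identities}

For a fixed $T$, write $\theta_t=\mu_t+Z_t\xi$, with $\xi\sim\N(0,I_n)$ and deterministic $\mu_t$ and $Z_t$. Every Gaussian process has this form. We regard $\Pi_t$ and $\widehat\Pi_t$ as densities of $\xi$, which cannot decrease the divergence between them. Put
$$
\Lambda_t=I+\sum_{i\leq t}Z_i'w_iZ_i,\qquad\Gamma_t=I+\sum_{i\leq t}Z_i'Z_i,\qquad S_t=\sum_{i\leq t}Z_i'\rho_i.
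$$
Then $\widehat\Pi_t=\N(\widehat\xi_t,\Lambda_t^{-1})$ for some $\F_t$-measurable $\widehat\xi_t$, and
$$
a_t=\mu_t+Z_t\widehat\xi_{t-1},\quad P_t=Z_t\Lambda_{t-1}^{-1}Z_t',\quad R_t=Z_t\Lambda_{t-1}^{-1}S_{t-1},\quad\Omega_t=Z_t\Gamma_{t-1}^{-1}Z_t'.
$$
Differentiating the two log densities gives
\begin{equation}\label{eq:score}
\nabla\log\Pi_t(\xi)=-\xi+\sum_{i\leq t}Z_i's_i(\theta_i)=-\Lambda_t(\xi-\widehat\xi_t)+S_t.
\end{equation}
Thus $S_t=\nabla\log(\Pi_t/\widehat\Pi_t)(\xi)$.

Let $M$ be a symmetric matrix and $F:\R^k\to\R^k$ a bounded $C^1$ map with bounded Jacobian $DF$, both known at time $t-1$. If $\nabla\log\Pi_{t-1}$ is integrable under $\Pi_{t-1}$, integration by parts with a smooth cutoff gives
\begin{equation}\label{eq:ibp}
-\E\bigl[\{Z_tM\nabla\log\Pi_{t-1}(\xi)\}'F(\theta_t)\,\big|\,\F_{t-1}\bigr]=\E\bigl[\tr\{Z_tMZ_t'DF(\theta_t)\}\,\big|\,\F_{t-1}\bigr].
\end{equation}
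If the score is square integrable, the same argument permits an affine $F$.

\subsection{Proof of Lemma~\ref{lem:tweedie}}

Condition on $\F_{t-1}$ and drop the index $t$. By (\ref{eq:score}), the choice $M=\Lambda_{t-1}^{-1}$ in (\ref{eq:ibp}) gives
\begin{equation}\label{eq:stein}
\E\{(\theta-a-R)'F(\theta)\}=\E\tr\{P\,DF(\theta)\}.
\end{equation}
A constant $F$ yields the formula for the mean. The distance between two means is at most the Wasserstein distance.

For the last bound, assume $\E|R|^2<\infty$, let $G$ be an independent standard normal vector, and put
$$
X_\tau=a+e^{-\tau}(\theta-a)+(1-e^{-2\tau})^{1/2}P^{1/2}G.
$$
For a smooth test function $\phi$ with compact support, Gaussian integration by parts in $G$ and then (\ref{eq:stein}) give
\begin{align*}
\frac{d}{d\tau}\E\phi(X_\tau)&=-e^{-\tau}\E\{(\theta-a)'\nabla\phi(X_\tau)\}+e^{-2\tau}\E\tr\{P\nabla^2\phi(X_\tau)\}\\
&=-e^{-\tau}\E\{R'\nabla\phi(X_\tau)\}.
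\end{align*}
The laws of $X_\tau$ therefore solve the continuity equation with velocity $-e^{-\tau}\E(R|X_\tau)$. The Wasserstein length of a weakly continuous solution is at most the time integral of the $L^2$ norm of its velocity \citep[Theorem 8.3.1]{AGS}. The curve joins $\pi_t$ to $\N(a,P)$, so $W\leq\int_0^\infty e^{-\tau}(\E|R|^2)^{1/2}d\tau=(\E|R|^2)^{1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

Assume that the right side of (\ref{eq:local}) is finite. Let $V_t=S_t'\Lambda_t^{-1}S_t$ and $A_t=(P_t+w_t^{-1})^{-1}$. Woodbury's identity gives $\Lambda_t^{-1}=\Lambda_{t-1}^{-1}-\Lambda_{t-1}^{-1}Z_t'A_tZ_t\Lambda_{t-1}^{-1}$. Since $I-A_tP_t=A_tw_t^{-1}$,
\begin{align*}
V_t-V_{t-1}&=2R_t'\rho_t+\rho_t'P_t\rho_t-(R_t+P_t\rho_t)'A_t(R_t+P_t\rho_t)\\
&=-R_t'A_tR_t+2R_t'A_tw_t^{-1}\rho_t+\rho_t'(P_t-P_tA_tP_t)\rho_t.
\end{align*}
We have $V_t\leq2V_{t-1}+2\rho_t'P_t\rho_t$ and $R_t'A_tR_t\leq V_{t-1}$, so all the terms are integrable by induction. The variables $R_t$, $A_t$, and $w_t$ are functions of $\xi$ and $\F_{t-1}$. Hence $\rho_t$ may be replaced by $\bar\rho_t$ in the expectation of the cross term. Because $A_t\preceq w_t$,
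$$
2R_t'A_tw_t^{-1}\bar\rho_t\leq\tfrac12R_t'A_tR_t+2\bar\rho_t'w_t^{-1}\bar\rho_t.
$$
Summing over $t$, with $V_0=0$, shows that $\E V_T+\frac12\sum_t\E(R_t'A_tR_t)$ is at most the right side of (\ref{eq:local}).

The Gaussian logarithmic Sobolev inequality \citep{Gross} states that the divergence of a law from $\N(\widehat\xi,\Lambda^{-1})$ is at most $\frac12\E(S'\Lambda^{-1}S)$, where $S$ is the gradient of the log density ratio and the expectation is under that law. Thus $2\KL(\Pi_T\|\widehat\Pi_T)\leq\E(V_T|\F_T)$. Finally, $R_t'A_tR_t\geq|R_t|^2/\|P_t+w_t^{-1}\|$, and Lemma~\ref{lem:tweedie} applies. \qed

\section{Proofs of the upper bounds}

In the proofs of Proposition~\ref{prop:pilot} and Theorem~\ref{thm:main}, $C$ denotes a quantity that is bounded by an absolute power of $L$ and does not depend on $\delta$. We write $\mathcal E=\sum_{t\leq T}(v_t^2+\bar\chi_t)$. The function $\varphi$ is increasing in $|u|$, and
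\begin{equation}\label{eq:phi}
\varphi(2u)\leq4\varphi(u),\qquad\varphi(u+r)\leq4|u|^2+2|r|,\qquad|u|^2\leq\varphi(u)+\varphi(u)^2.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:fail}}

The recursion $v_{t+1}=\beta^2v_t/(1+v_t)+\sigma^2$ increases from $v_1=\sigma^2$ to its positive fixed point, which tends to zero as $(\beta,\sigma)\to(1,0)$. Let $J$ be the Fisher information. We have $a_1=0$ and $a_{t+1}=\beta\{a_t+(P_t^{-1}+J)^{-1}s_t(a_t)\}$. The correction is bounded, so $|\beta^{1-t}a_t|\leq m$ for a constant $m$. The variable $\beta^{1-t}\theta_t$ is centered Gaussian with variance at least $\sigma^2$. Hence $\E(|\beta^{1-t}\theta_t|-m)_+^2$ is bounded away from zero. \qed

\subsection{Proof of Proposition~\ref{prop:pilot}}

Call a date small if $v_t\leq1/(300L^4)$ and large otherwise. Put $\gamma_t=2L$ at small dates and $\gamma_t=1$ at large dates, and let
$$
K_t=\Gamma_t^{-1}Z_t'=\Gamma_{t-1}^{-1}Z_t'(I+\Omega_t)^{-1}.
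$$
The error of the pilot's estimate of $\xi$ satisfies $e_0=\xi$ and $e_t=e_{t-1}-K_t\zeta_t$, and $u_t:=\theta_t-b_t=Z_te_{t-1}$. Let $g_t$ be the value of $g$ at $(x,b)=(\theta_t,b_t)$. Define $\nu_t=2L\{\psi_t(y_t,b_t)-g_t\}$ at small dates and $\nu_t=0$ at large dates. These are martingale differences for the filtration generated by $\xi$ and the observations, and $\E|\nu_t|^4\leq C$ by (iii)--(v).

\emph{Step 1: a linear recursion.} Define
$$
e_0^0=\xi,\qquad e_t^0=e_{t-1}^0-K_t(\gamma_tu_t^0+\nu_t),\qquad u_t^0=Z_te_{t-1}^0.
$$
Let $\Phi_t=I-\gamma_tK_tZ_t$. From $\Gamma_t^{-1}=\Gamma_{t-1}^{-1}-K_t(I+\Omega_t)K_t'$ and $Z_t\Gamma_{t-1}^{-1}=(I+\Omega_t)K_t'$, we obtain
$$
\Gamma_t^{-1}-\Phi_t\Gamma_{t-1}^{-1}\Phi_t'=K_t\{(2\gamma_t-1)I-(\gamma_t-1)^2\Omega_t\}K_t'\succeq K_tK_t'.
$$
The inequality holds because $(\gamma_t-1)v_t\leq2$. We can write $u_t^0=T_{t0}\xi+\sum_{i<t}T_{ti}\nu_i$ with deterministic matrices $T_{ti}$, and iterating the inequality gives $\sum_{0\leq i<t}T_{ti}T_{ti}'\preceq\Omega_t$.

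For Euclidean martingale differences $m_i$, the inequality of \citet{Burkholder} gives $\E|\sum m_i|^4\leq81\,\E(\sum|m_i|^2)^2$. By Minkowski's inequality, this is at most $81\{\sum(\E|m_i|^4)^{1/2}\}^2$. Together with $\E|T_{t0}\xi|^4\leq3\{\tr(T_{t0}T_{t0}')\}^2$, this shows that
\begin{equation}\label{eq:fourth}
\E|u_t^0|^4\leq Cv_t^2.
\end{equation}

\emph{Step 2: the nonlinear remainder.} Let $\tilde e_t=e_t-e_t^0$, $r_t=u_t-u_t^0=Z_t\tilde e_{t-1}$, and $z_t=\zeta_t-\gamma_tu_t^0-\nu_t$. Then $\tilde e_t=\tilde e_{t-1}-K_tz_t$, and $U_t=\tilde e_t'\Gamma_t\tilde e_t$ satisfies $U_0=0$ and
\begin{equation}\label{eq:U}
U_t-U_{t-1}=|r_t|^2-2z_t'r_t+z_t'\Omega_t(I+\Omega_t)^{-1}z_t=|z_t-r_t|^2-z_t'(I+\Omega_t)^{-1}z_t.
\end{equation}

At a large date, $z_t-r_t=\tilde\theta_t(y_t)-\theta_t$. Since $|z_t|^2\geq|r_t|^2/2-|z_t-r_t|^2$ and $v_t\leq L$,
$$
U_t-U_{t-1}\leq-\frac{|r_t|^2}{2(1+L)}+2|\tilde\theta_t(y_t)-\theta_t|^2.
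$$
The last term has expectation at most $2L$, which is at most $Cv_t^2$ because the date is large.

At a small date, $z_t=2L(g_t-u_t^0)$. Drop the index. We claim that $g-u^0=z^{(1)}+z^{(2)}$, where
\begin{equation}\label{eq:split}
r'z^{(1)}\geq\frac{|r|^2}{2L},\qquad|z^{(1)}|\leq3L|r|,\qquad|z^{(2)}|^2\leq C|u^0|^4+\chi(\theta).
\end{equation}
Put $\kappa=1/(20L^2)$. If $\theta\in D$ and $|u^0|\leq\kappa|r|$, take $z^{(2)}=0$. Condition (iii) gives $|g|\leq2L|u|$, and $(1-\kappa)|r|\leq|u|\leq(1+\kappa)|r|$. Hence $|z^{(1)}|\leq3L|r|$ and
$$
r'z^{(1)}=g'u-g'u^0-r'u^0\geq\Bigl\{\frac{(1-\kappa)^2}{L}-2L\kappa(1+\kappa)-\kappa\Bigr\}|r|^2\geq\frac{|r|^2}{2L}.
$$
In all other cases, take $z^{(1)}=r$ and $z^{(2)}=g-u$. If $\theta\in D$, then $|u|\leq21L^2|u^0|$ and $|z^{(2)}|\leq L|u|^2$ by (iii). If $\theta\notin D$, use (iv). This proves (\ref{eq:split}).

Substituting in the first form of (\ref{eq:U}), and using $v_t\leq1/(300L^4)$,
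\begin{align*}
U_t-U_{t-1}&\leq-|r|^2+4L|z^{(2)}||r|+8L^2v_t\bigl(9L^2|r|^2+|z^{(2)}|^2\bigr)\\
&\leq-\tfrac12|r|^2+17L^2|z^{(2)}|^2.
\end{align*}
Sum over all dates and use $U_T\geq0$ and (\ref{eq:fourth}) to obtain $\sum_t\E|r_t|^2\leq C\mathcal E$. By (\ref{eq:phi}), $\varphi(u_t)\leq4|u_t^0|^2+2|r_t|$, and the proposition follows.

If $g=x-b$ and $\zeta_t=\psi_t(y_t,b_t)$, take $\gamma_t=1$ and $\nu_t=\zeta_t-g_t$ at every date. Then $e_t=e_t^0$, and Step 1 suffices. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: the one-step errors.} Condition (i) gives $\Lambda_t\succeq\Gamma_t/L$. Hence $\tr P_t\leq Lv_t$ and $\|P_t+w_t^{-1}\|\leq2L^2$. Let $u=\theta_t-c_t$. Given $\xi$ and $\F_{t-1}$, conditions (ii) and (iv) bound the expectation of the summand on the right of (\ref{eq:local}) by
$$
2L^3\varphi(u)^2+L^2v_t|u|^2+C\chi(\theta_t).
$$
By (\ref{eq:phi}), $v_t|u|^2\leq v_t^2+(1+L)\varphi(u)^2$. With $\mathcal W=\sum_t\E W_t^2$, Theorem~\ref{thm:local} gives
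\begin{equation}\label{eq:step1}
\mathcal W+\E\KL(\Pi_T\|\widehat\Pi_T)\leq C\sum_t\E\varphi(\theta_t-c_t)^2+C\mathcal E.
\end{equation}

\emph{Step 2: the guard.} Suppose that $\theta_t\in D$. If $|\theta_t-\bar b_t|\leq\delta$, then $\theta_t$ lies in the convex set on which $a_t$ is projected, so $|\theta_t-c_t|\leq\min(|\theta_t-a_t|,2\delta)$. Otherwise, $|\theta_t-c_t|\leq2|\theta_t-\bar b_t|\leq2|\theta_t-b_t|$. Using (iv) for $\theta_t\notin D$, we have in all cases
$$
\varphi(\theta_t-c_t)^2\leq\min(|\theta_t-a_t|,2\delta)^4+16\varphi(\theta_t-b_t)^2+\chi(\theta_t).
$$
By Proposition~\ref{prop:pilot}, the right side of (\ref{eq:step1}) is finite. The integrability needed for Theorem~\ref{thm:local} follows from this and (ii) and (iv).

Given $\F_{t-1}$, an optimal coupling gives $\theta_t-a_t=G+r$, with $G\sim\N(0,P_t)$ and $\E(|r|^2|\F_{t-1})=W_t^2$. Since $\E|G|^4\leq3L^2v_t^2$,
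\begin{equation}\label{eq:coupling}
\begin{aligned}
\E\min(|\theta_t-a_t|,2\delta)^4&\leq24L^2v_t^2+32\delta^2\E W_t^2,\\
\E\varphi(\theta_t-a_t)^2&\leq C(v_t^2+\E W_t^2).
\end{aligned}
\end{equation}
The right side of (\ref{eq:step1}) is therefore at most $C\delta^2\mathcal W+C\mathcal E$. If $C\delta^2\leq1/2$, the first two terms of (\ref{eq:main}) are at most $C\mathcal E$.

\emph{Step 3: log loss.} Condition on $\F_{t-1}$. Write $c=\bar a_t$, $u=\theta_t-c$, and $p_x=p_t(\cdot|x)$. Let $\lambda$ be the probability of the event $A=\{|u|\leq1/L\}$, and let $f^A$ be the predictive density given $A$. By convexity,
$$
\KL(f_t\|p_c)\leq\lambda\KL(f^A\|p_c)+\E\{K(\theta_t,c)1_{A^c}\}.
$$
We have $K(\theta_t,c)\leq L|u|^2+\chi(\theta_t)$. On $A^c$ we also have $|u|\leq L\varphi(u)$ and $\varphi(u)>L^{-2}$. The second term is thus at most $L^3\E\varphi(u)^2+\E\chi(\theta_t)$.

If $\lambda<1/2$, convexity bounds the first term by $1+\E\chi(\theta_t)$, and $1\leq2(1-\lambda)\leq2L^4\E\varphi(u)^2$. If $\lambda\geq1/2$, we bound the Kullback--Leibler divergence by the chi-square divergence and use (i):
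$$
\lambda\KL(f^A\|p_c)\leq\frac1\lambda\bigl\|\E\{(p_{\theta_t}/p_c-1)1_A\}\bigr\|_{L^2(p_c)}^2
\leq2\bigl\{L^{1/2}|\E(u1_A)|+L\E\varphi(u)\bigr\}^2.
$$
Here $|\E(u1_A)|\leq|a_t^B-c|+L\E\varphi(u)$. In both cases,
$$
\KL(f_t\|p_c)\leq C\bigl\{|a_t^B-c|^2+\E\varphi(u)^2+\E\chi(\theta_t)\bigr\}.
$$
Projection on $D$ and (iv) give $\varphi(u)^2\leq\varphi(\theta_t-a_t)^2+\chi(\theta_t)$. The distance to $D$ is convex and is at most $\chi^{1/2}$, so $|a_t-c|\leq W_t+\E\chi(\theta_t)^{1/2}$ and $|a_t^B-c|\leq2W_t+\E\chi(\theta_t)^{1/2}$. Taking unconditional expectations, summing, and using (\ref{eq:coupling}) gives $\KL(\PP_T\|\QQ_T^S)\leq C(\mathcal W+\mathcal E)\leq C\mathcal E$.

\emph{Step 4: activity of the guard.} If $D=\R^k$ and $c_t\neq a_t$, then $|a_t-b_t|>\delta$. One of $\varphi(\theta_t-a_t)$ and $\varphi(\theta_t-b_t)$ is then at least $\delta^2/4$. Markov's inequality, (\ref{eq:coupling}), and Proposition~\ref{prop:pilot} give the last statement. \qed

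\subsection{Proof of Corollary~\ref{cor:mse}}

We use the van Trees argument. Let $N_t=-Z_t\Gamma_{t-1}^{-1}\nabla\log\Pi_{t-1}(\xi)$. The terms in the first form of (\ref{eq:score}) are uncorrelated. If $\I_i(x)\preceq\bar JI$ for all $i$ and $x$, with $\bar J\geq1$, it follows that
\begin{equation}\label{eq:N}
\E(N_tN_t')\preceq\bar J\Omega_t.
\end{equation}
Here we can take $\bar J=L$. Equation (\ref{eq:ibp}) gives $\E\{N_t'(\theta_t-a_t^B)\}=v_t$, so $\E|\theta_t-a_t^B|^2\geq v_t/L$ by Cauchy--Schwarz. Combine this with $\E|\theta_t-a_t|^2=\E|\theta_t-a_t^B|^2+\E|a_t^B-a_t|^2$ and (\ref{eq:main}). \qed

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose $\omega>0$ such that every coordinate of $\varepsilon_t$ has a characteristic function of modulus at least $1/2$ at $\omega$. Fix a date with $v_t>0$ and a coordinate $j$ such that $\Omega_{t,jj}\geq v_t/k$. Let $X$ be the $j$th coordinate of $\theta_t-d_t$, and put $\kappa_t=\E(1-\cos\omega X|\F_{t-1})$.

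The characteristic functions of the $j$th coordinate under $f_t$ and $p(\cdot-d_t)$ differ at $\omega$ by at least $\kappa_t/2$. The total variation distance between the two densities is therefore at least $\kappa_t/4$. Their squared Hellinger distance $\HH_t$ is at least half the squared total variation distance, so $\HH_t\geq\kappa_t^2/32$.

To bound $\kappa_t$, apply (\ref{eq:ibp}) with $M=\Gamma_{t-1}^{-1}$ and with $F$ equal to $\sin\omega X$ in coordinate $j$ and zero elsewhere:
$$
\E(N_{t,j}\sin\omega X|\F_{t-1})=\omega\Omega_{t,jj}(1-\kappa_t).
$$
Since $\sin^2\leq2(1-\cos)$, we obtain $\omega^2\Omega_{t,jj}^2(1-\kappa_t)^2\leq2\kappa_t\E(N_{t,j}^2|\F_{t-1})$. The information is constant, so (\ref{eq:N}) holds with $\bar J$ depending only on $p$. Hence the event
$$
A_t=\{\E(N_{t,j}^2|\F_{t-1})\leq\bar J\Omega_{t,jj}/\eta\}
$$
has probability at least $1-\eta$. On this event,
$$
\kappa_t\geq\min\Bigl\{\frac12,\frac{\omega^2\eta v_t}{8k\bar J}\Bigr\}\geq c_1\eta v_t,
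$$
where we used $v_t\leq L$. By Markov's inequality, $\sum_tv_t^21_{A_t^c}\leq\V_T/2$ with probability at least $1-2\eta$. So the event
$$
E=\Bigl\{\sum_t\HH_t\geq x\Bigr\},\qquad x=c_1^2\eta^2\V_T/64,
$$
has probability at least $1-2\eta$. Taking $\eta=1/4$ gives $\KL(\PP_T\|\QQ_T)\geq2\sum_t\E\HH_t\geq x$, which is the first claim.

Let $\ell_t=d\QQ_t/d\PP_t$ and $\HH=1-\E\ell_T^{1/2}$. The process $\ell_t^{1/2}/\prod_{i\leq t}(1-\HH_i)$ is a martingale with mean one, so
$$
\E\Bigl(\ell_T^{1/2}\exp\sum_t\HH_t\Bigr)\leq1.
$$
Splitting over $E$ and $E^c$, and applying Cauchy--Schwarz on $E^c$, gives $1-\HH\leq e^{-x}+(2\eta)^{1/2}$. This is the third claim.

The same inequality gives
$$
\HH\geq(e^x-1)\E(\ell_T^{1/2}1_E)\geq x\{\PP(E)-(2\HH)^{1/2}\},
$$
because $\E(\ell_T^{1/2}-1)^2=2\HH$. With $\eta=1/4$, either $\HH\geq1/32$ or $\HH\geq x/4$. This is the second claim. \qed

\subsection{Proof of Corollary~\ref{cor:dichotomy}}

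Part (a) combines Theorems~\ref{thm:main} and \ref{thm:lower}. The filter at date $t$ does not depend on $T$, so the laws $\QQ_T^S$ are the marginals of one law $\QQ^S$. If $\V_T$ is bounded, then $\KL(\PP\|\QQ^S)=\lim_T\KL(\PP_T\|\QQ_T^S)<\infty$, which implies absolute continuity. If $\V_T\to\infty$, the third claim of Theorem~\ref{thm:lower} gives $\HH(\PP_T,\QQ_T)\to1$ uniformly in $\QQ$. This proves (b).

For (c), the total variation distance lies between $\HH$ and $\{1-(1-\HH)^2\}^{1/2}$. Theorem~\ref{thm:lower} bounds $\HH$ from below, and Jensen's inequality gives $1-\HH(\PP_T,\QQ_T^S)\geq\exp(-L^q\V_T/2)$. Both equivalences follow. \qed

\section{Proofs for the examples}

\subsection{Proof of Proposition~\ref{prop:location}}

Let $l=\log p$ and $u=x-c$. Integration by parts gives $\E\nabla l(\varepsilon)=0$ and $\I=-\E\nabla^2l(\varepsilon)$. This matrix is positive definite, because a density cannot be constant along a direction. Under $x$,
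$$
\rho_t(x,c)=\nabla l(\varepsilon+u)-\nabla l(\varepsilon)+\I u,\qquad K(x,c)=\E\{l(\varepsilon)-l(\varepsilon+u)\}.
$$
Taylor's formula gives (ii). Under $c$, the likelihood ratio is $\exp\{l(\varepsilon-u)-l(\varepsilon)\}$. Its second derivative in $u$ is bounded for $|u|\leq1$, which gives (i). With $\tilde\theta_t(y)=y-\E\varepsilon$ and $\psi_t(y,b)=\tilde\theta_t(y)-b$, we have $g=x-b$. Conditions (iii) and (v) follow. \qed

\subsection{Proof of Proposition~\ref{prop:glm}}

In this proof $C$ depends only on the density and $\sigma$, and a dot denotes a derivative in $x$. Let $D=[-B,B]$ with $B\geq\max(1,2\sigma)$. Take $\tau(y)=y$ for Poisson and Bernoulli, $\tau(y)=y^2$ for Gaussian variance, and $\tau(y)=\arctan y$ for Student-$t$. Put $m(x)=\E_x\tau(y)$. Then $\dot m>0$, and $|m|$, $\dot m$, $1/\dot m$, $|\ddot m|$, and $\E_x\tau^8$ are at most $e^{C(1+|x|)}$. For Student-$t$, this uses $\dot m(x)=\E\{1+(x+\varepsilon)^2\}^{-1}\geq1/\{C(1+x^2)\}$.

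With $\bar b$ the projection of $b$ on $D$, define
$$
\psi_t(y,b)=\bar b-b+\frac{\tau(y)-m(\bar b)}{\dot m(\bar b)},\qquad\tilde\theta_t=0.
$$
For $x\in D$, the numbers $x-\bar b$ and $\bar b-b$ do not have opposite signs. Also $g=\bar b-b+\lambda(x-\bar b)$, with $e^{-CB}\leq\lambda\leq e^{CB}$. For every $x$,
$$
g-(x-b)=\frac{m(x)-m(\bar b)-\dot m(\bar b)(x-\bar b)}{\dot m(\bar b)}.
$$
Thus (iii) holds with $L=e^{CB}$.

For Student-$t$, (i) and (ii) hold as in the preceding proof, where they did not require moments. In the other models, $s_t(x)=n(x)\{\tau-m(x)\}$ and $\I_t=n\dot m$, where $n=1$ for Poisson and Bernoulli and $n(x)=e^{-x}/2$ for Gaussian variance. Then
\begin{align*}
\E_x\rho_t(x,c)&=-n(c)\{m(x)-m(c)-\dot m(c)(x-c)\},\\
\partial_cK(x,c)&=n(c)\{m(c)-m(x)\}.
\end{align*}
Moreover, $\rho_t$ is affine in $\tau$, with coefficients of size at most $e^{CB}|x-c|$ on $D$. This gives (ii), and the bounds on $\I_t$ in (i).

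For the rest of (i), write $p_x=p_t(\cdot|x)$, so that $\ddot p_x=(s_t^2+\dot s_t)p_x$. By Cauchy--Schwarz,
$$
\E_c(\ddot p_x/p_c)^2\leq\Bigl(\int p_x^3/p_c^2\Bigr)^{1/2}\bigl\{\E_x(s_t^2+\dot s_t)^4\bigr\}^{1/2}.
$$
With $u=x-c$, the first integral equals $\exp\{e^c(e^{3u}-3e^u+2)\}$ for Poisson and $e^{-u}(3-2e^u)^{-1/2}$ for Gaussian variance, and it is at most $e^{2|u|}$ for Bernoulli. It is therefore at most $2$ for $|u|\leq e^{-CB}$. The second factor is at most $e^{CB}$, and Taylor's formula gives (i).

The same expressions show that (iv) holds with $\chi(x)=e^{C|x|}1\{|x|>B\}$. Cauchy--Schwarz and the Gaussian tail bound give $\bar\chi_t\leq C\exp\{-B^2/(16\sigma^2)\}$. Taking $B$ to be a large constant times $\{\log(2+1/h)\}^{1/2}$ makes $\bar\chi_t\leq\min(1,h^2)$. Since $v_t\leq\sigma^2$, condition (v) holds. The right side of (\ref{eq:main}) is then at most $2e^{qCB}Th^2$. \qed

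\subsection{Proof of Proposition~\ref{prop:fbm}}

Clearly $v_t\leq\operatorname{var}(\theta_t)\leq1$. Let $r=\lceil T^{2H/(2H+1)}\rceil$, so that $(r/T)^{2H}\asymp1/r$. For $t\leq r$, we have $v_t\leq(r/T)^{2H}$. For $t>r$, the average of the last $r$ noisy observations gives $v_t\leq(r/T)^{2H}+1/r$.

For the lower bound at $t>r$, reveal the path up to date $t-r$, which can only reduce the variance. Let $\Sigma$ be the conditional covariance of $(\theta_{t-r+1},\ldots,\theta_t)$. Its trace is at most $r(r/T)^{2H}$, which is bounded. Its last diagonal entry is at least a constant times $(r/T)^{2H}$, by the moving-average representation of \citet{MVN}. Observing all $r$ coordinates with unit noise leaves the covariance
$$
\Sigma(I+\Sigma)^{-1}\succeq\frac{\Sigma}{1+\tr\Sigma}.
$$
Hence $v_t\asymp1/r$ for $t>r$. Since $r=o(T)$, we conclude that $\V_T\asymp T/r^2\asymp T^{(1-2H)/(1+2H)}$. \qed

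\end{document}
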